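\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[left=3cm,top=3.5cm,right=3cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}

\begin{document}

\title{An optimal gap lemma in $\R^d$ without uniform denseness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the uniform denseness hypothesis from Yavicoli's Gap Lemma in $\R^d$. Two suitably overlapping compact sets of thickness $\tau_1$ and $\tau_2$ intersect, in any dimension and for any norm, as soon as $\tau_1^{-1/2}+\tau_2^{-1/2}\le 1$, and no weaker condition works in all dimensions. We also show that $n^{n/(n-1)}/(n-1)$ is the exact dimension-free thickness threshold for a sum of $n$ sets to have interior, and give applications to distance sets and to intersections of several sets.
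\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Historical background}

By the Gap Lemma of S.~Newhouse \cite{Newhouse}, two Cantor sets in the line meet if neither lies in a complementary interval of the other and the product of their thicknesses exceeds $1$. S.~Astels \cite{Astels} extended this to sums: if $C^1,\dots,C^n\subset\R$ have Newhouse thicknesses $t_i$ with $\sum_i t_i/(1+t_i)\ge1$, then $C^1+\dots+C^n$ contains an interval.

Several notions of thickness are available in higher dimensions. S.~Biebler \cite{Biebler} proved a gap lemma for well-balanced dynamical Cantor sets in the complex plane. K.~Falconer and A.~Yavicoli \cite{FY} defined a thickness through the components of the complement, which vanishes on totally disconnected sets when $d\ge2$. R.~Howat \cite{Howat} recently showed that its gap lemma requires additional hypotheses, and gave an affine version. For yet another notion, D-J.~Feng and Y-F.~Wu \cite{FW} proved that a sum of sufficiently many thick sets has interior, and S.~Kominers \cite{Kominers} lowered the number of summands.

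Our starting point is the work of Yavicoli \cite{Y}, who attached a thickness to any compact set generated by a system of balls and proved a Gap Lemma for it (Theorem A below). That result needs a second hypothesis at every scale, called uniform denseness, which is inherited by applications such as those of S.~Sandberg-Clark and K.~Taylor \cite{ST}. An example in \cite{Y} shows that no lower bound on the \emph{product} of the thicknesses can replace this hypothesis. We show that thickness alone nevertheless suffices, and we find the optimal dimension-free condition.

\subsection{Definitions and main results}

We fix a norm $\|\cdot\|$ on $\R^d$. We write $B[x,\rho]$ for a closed ball, $aB$ for the ball concentric with $B$ of radius $a\rad(B)$, and $N(A,\delta)$ for the closed $\delta$-neighbourhood of $A$.

The following definitions are from \cite{Y}. A \emph{system of balls} is a tree $\{S_I\}_I$ of closed balls with root $S_\emptyset$, in which each $S_I$ has a finite, nonempty family of children $S_{I,j}\subseteq S_I$, and the radii tend to $0$ along each infinite branch. Children may overlap. The system \emph{generates} the compact set $C=\bigcap_k\bigcup_{\ell(I)=k}S_I$, where $\ell(I)$ is the length of the word $I$. Put
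\[
h_I=h(S_I):=\max_{x\in S_I}\dist(x,C),\qquad
\tau(C,\{S_I\}_I):=\inf_I\frac{\min_j\rad(S_{I,j})}{h_I}.
\]
The second quantity is the \emph{thickness}; a quotient with $h_I=0$ counts as $+\infty$. The system is \emph{$r$-uniformly dense} if, for each $I$, every ball $B\subseteq S_I$ of radius at least $r\rad(S_I)$ contains a child of $S_I$.

Whenever we speak of the thickness of sets $C^i$, a generating system $\{S^i_I\}_I$ is understood for each of them. We write $h^i_I=h(S^i_I)$ and $S^i_\emptyset=B[c_i,R_i]$.

\begin{theoremA}[Yavicoli \cite{Y}]
Let $r\in(0,\frac12)$, and let $C^1,C^2$ be generated by $r$-uniformly dense systems whose thicknesses satisfy $\tau_1\tau_2\ge(1-2r)^{-2}$. If $C^1$ meets $(1-2r)S^2_\emptyset$ and $r\le R_1/R_2\le 1/r$, then $C^1\cap C^2\ne\emptyset$.
\end{theoremA}

Call a system \emph{$r$-contracting} if every ball $S_I$ has at least one child of radius at most $r\rad(S_I)$. This says nothing about the position of the children. An $r$-uniformly dense system is $r$-contracting, and \emph{every} system is $1$-contracting.

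\begin{theorem}[Gap Lemma]\label{thm:gap}
Let $r\in(0,1]$ and $\tau_1,\tau_2\in(r,\infty)$, and put $\gamma_i=\sqrt{r/\tau_i}$. Let $C^1,C^2\subset\R^d$ be generated by $r$-contracting systems of thickness at least $\tau_1$ and $\tau_2$ respectively. Assume:
\begin{enumerate}[\rm(i)]
\item $(\sqrt{\tau_1}-\sqrt r)(\sqrt{\tau_2}-\sqrt r)\ge1$,
\item $B[x,h^2_\emptyset/\gamma_2]\subseteq S^2_\emptyset$ for some $x\in C^1$,
\item $h^2_\emptyset\le(1-\gamma_1)R_1$.
\end{enumerate}
Then $C^1\cap C^2\neq\emptyset$.
\end{theorem}

The main case is $r=1$. The systems are then arbitrary, and (i) reads
\begin{equation}\label{eq:main}
\frac1{\sqrt{\tau_1}}+\frac1{\sqrt{\tau_2}}\le1 .
\end{equation}
In particular, thickness $4$ is always enough. Our second result is a counterpart of Astels' theorem. For $n\ge2$ let
\[
\theta_n:=\frac{n^{n/(n-1)}}{n-1},
\]
so that $\theta_2=4$, $\theta_3=3\sqrt3/2$ and $\theta_n-1\sim(\log n)/n$.

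\begin{theorem}[Sums]\label{thm:sums}
If $C^1,\dots,C^n\subset\R^d$ have thickness at least $\theta_n$, then $C^1+\dots+C^n$ contains a ball of radius $\min_iR_i$. If moreover $h>0$ satisfies $h^i_\emptyset\le h\le R_i/(4n)$ for all $i$, then
\[
B\Big[\sum_ic_i,\ \sum_iR_i-n^2h\Big]\subseteq C^1+\dots+C^n .
\]
\end{theorem}

Neither \eqref{eq:main} nor the constant $\theta_n$ can be improved, even for cubes and self-similar sets.

\begin{theorem}[Optimality]\label{thm:sharp}
Let $\tau_1,\dots,\tau_n>0$, and suppose that one of the following holds:
\begin{enumerate}[\rm(a)]
\item $n=2$, $\tau_1^{-1/2}+\tau_2^{-1/2}>1$, and $d$ is large enough in terms of $\tau_1,\tau_2$;
\item $n\ge2$, $\tau_1=\dots=\tau_n<\theta_n$, and $d$ is large enough in terms of $n,\tau_1$;
\item $n=2$, $\tau_1=\tau_2<(3+\sqrt5)/2$, and $d\ge2$.
\end{enumerate}
Then for every $\varepsilon>0$ there are self-similar Cantor sets $C^i=-C^i$ in $(\R^d,\|\cdot\|_\infty)$, with root $[-1,1]^d$, thickness at least $\tau_i$ and $h^i_\emptyset\le\varepsilon$, such that $C^1+\dots+C^n$ has empty interior. In particular, if $n=2$, then $C^1\cap(C^2+t)=\emptyset$ for an open dense set of $t\in\R^d$.
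\end{theorem}

Some comments are in order.
\begin{enumerate}
\item Hypotheses (ii) and (iii) concern only the top level of the construction. They hold whenever $C^1$ meets $(1-\gamma_2)S^2_\emptyset$ and $R_1\ge\gamma_2R_2$. Indeed, $h^2_\emptyset\le\gamma_2^2R_2$, and (i) implies $\gamma_1+\gamma_2\le1$.
\item In Theorem \ref{thm:sharp} both $\varepsilon$ and $t$ can be arbitrarily small. So asking the roots to overlap more, or the sets to be denser in them, does not allow one to weaken \eqref{eq:main}.
\item For two systems of cubes of equal thickness, the threshold tends to $4$ as $d\to\infty$, and lies in $[(3+\sqrt5)/2,4]$ for each $d\ge2$. In the line it is at most $2$ (see \S\ref{subsec:line}). We do not know its exact value for a fixed $d\ge2$, nor whether (i) is optimal when $r<1$.
\end{enumerate}

\section{Basic properties}

\subsection{Balls of a prescribed radius}

The next observation takes over the role of uniform denseness. It provides a useful ball of any size through a given point of the set, although the point may lie on its boundary.

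\begin{lemma}\label{lem:ball}
Let $C$ have thickness at least $\tau$, let $x\in C$ and let $0<\rho\le\rad(S_\emptyset)$.
\begin{enumerate}[\rm(a)]
\item There is a ball $S_I\ni x$ of the system with $\rad(S_I)\ge\rho$ and $h_I\le\rho/\tau$.
\item There is a ball $B$ of radius $\rho$ with $x\in B\subseteq N(C,\rho/\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By K\"onig's lemma, some infinite branch consists of balls containing $x$. Let $S_I$ be the last ball on it of radius at least $\rho$. It has a child of radius less than $\rho$, so $h_I\le\rho/\tau$. For (b), shrink $S_I$ to radius $\rho$ by a homothety centred at $x$.
\end{proof}

\subsection{The one-dimensional case}\label{subsec:line}

If $C\subset\R$ has a system of thickness at least $\tau>1$, then its Newhouse thickness is at least $\tau-1$. To see this, remove the gaps of $C$ in order of decreasing length, and let $[a,b]$ be one of the two intervals created by removing a gap $G$. Both complementary intervals adjacent to $[a,b]$ have length at least $|G|$. For $0<s<|G|/2$ we have $\tau s\le\tau h_\emptyset\le\rad(S_\emptyset)$, so Lemma \ref{lem:ball} gives an interval of length $2\tau s$ through $a$ inside $N(C,s)$. It must lie in $[a-s,b+s]$. Letting $s\to|G|/2$ gives $b-a\ge(\tau-1)|G|$.

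By Astels' theorem, thickness $n/(n-1)$ therefore forces a sum of $n$ subsets of the line to have interior. Theorems \ref{thm:sums} and \ref{thm:sharp} show that passing to arbitrary dimension multiplies this bound by exactly $n^{1/(n-1)}$.

\subsection{Comparison with Yavicoli's Gap Lemma}

As $r\to0$, the thickness conditions of Theorem A and Theorem \ref{thm:gap} both approach $\tau_1\tau_2\ge1$. For sets of equal thickness they ask for $\tau\ge(1-2r)^{-1}$ and $\tau\ge(1+\sqrt r)^2$ respectively. Theorem \ref{thm:gap} needs no denseness, covers all $r\le1$, and has the smaller threshold for $0.29\le r<\frac12$. For systems that are $r$-uniformly dense with $r$ small, Theorem A requires less thickness, and we do not supersede it there.

From the proof in \cite{Y} we take the idea of following a point of one set inside a ball of the other while letting the two sets exchange roles. The difference is that we measure how deep the point lies in $S_I$ against $h_I$, instead of against $\rad(S_I)$. As a result we never need to find a child in a prescribed place.

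\section{Proof of the Gap Lemma and of its version for sums}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Since the systems are $r$-contracting,
\begin{equation}\label{eq:hole}
h^i_I\le \frac{r\rad(S^i_I)}{\tau_i}=\gamma_i^2\rad(S^i_I)\qquad\text{for all $i$ and $I$}.
\end{equation}
Hypothesis (i) says that $(1-\gamma_1)(1-\gamma_2)\sqrt{\tau_1\tau_2}\ge1$. As $\sqrt{\tau_1\tau_2}=\tau_1\gamma_1/\gamma_2$, this is equivalent to
\begin{equation}\label{eq:cond}
\frac{\gamma_2}{(1-\gamma_1)\tau_1}\le\gamma_1(1-\gamma_2),
\end{equation}
and also to the same inequality with the indices exchanged.

Say that \emph{$C^1$ enters $C^2$ to depth $\delta\ge0$} if there are $x\in C^1$ and a ball $S$ of the second system such that
\[
B[x,\delta]\subseteq S,\qquad h(S)\le\gamma_2\delta,\qquad \gamma_2\delta\le(1-\gamma_1)R_1 .
\]
The reverse relation is defined by exchanging the indices. Either relation implies $\dist(C^1,C^2)\le\delta$. By (ii) and (iii), $C^1$ enters $C^2$ to depth $h^2_\emptyset/\gamma_2$.

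We claim that if $C^1$ enters $C^2$ to depth $\delta>0$, then $C^2$ enters $C^1$ to some depth $\delta'\le(1-\gamma_2)\delta$. The proof uses only \eqref{eq:hole} and \eqref{eq:cond}, so the symmetric claim holds too. Applying the two alternately gives $\dist(C^1,C^2)=0$, and the theorem follows by compactness.

Let $x$ and $S$ be as above, and put $\rho=\gamma_2\delta/(1-\gamma_1)\le R_1$. By Lemma \ref{lem:ball}(a), the first system has a ball $S'=B[c,R']\ni x$ with $R'\ge\rho$ and $h(S')\le\rho/\tau_1$. Define
\[
\delta':=\min\{(1-\gamma_2)\delta,\ \gamma_1R'\}.
\]
We have $h(S')\le\gamma_1(1-\gamma_2)\delta$ by \eqref{eq:cond}, and $h(S')\le\gamma_1^2R'$ by \eqref{eq:hole}. Hence $h(S')\le\gamma_1\delta'$. Also $\gamma_1\delta'\le(1-\gamma_2)\delta\le(1-\gamma_2)R_2$, because $B[x,\delta]\subseteq S^2_\emptyset$.

It remains to find $y\in C^2$ with $B[y,\delta']\subseteq S'$. Move $x$ towards $c$ by the distance $\min\{\delta,\|x-c\|\}$, and call the resulting point $z$. Then
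\[
z\in B[x,\delta]\subseteq S\qquad\text{and}\qquad B[z,\min\{\delta,R'\}]\subseteq S'.
\]
Choose $y\in C^2$ with $\|y-z\|\le h(S)\le\gamma_2\delta$. Since $R'-\gamma_2\delta=R'-(1-\gamma_1)\rho\ge\gamma_1R'$, we get $\min\{\delta,R'\}-\gamma_2\delta\ge\delta'$. Thus $B[y,\delta']\subseteq S'$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sums}]
Put $\lambda=n^{-1/(n-1)}$, so that $1/\theta_n=\lambda-\lambda^n$. Read the superscript of $C^k$ modulo $n$, and let $W=C^1+\dots+C^n$. Fix $0<\rho_1\le\min_iR_i$ and set $\rho_k=\lambda^{k-1}\rho_1$. Call a point $z$ \emph{$k$-good} if $B[z,\rho_k]\subseteq N(C^k,\rho_k/\theta_n)$. We first show that
\begin{equation}\label{eq:good}
\text{if $z_k$ is $k$-good for $k=1,\dots,n$, then } B[z_1+\dots+z_n,\rho_1]\subseteq W .
\end{equation}

Let $w$ belong to this ball. We extend $z_1,\dots,z_n$ to an infinite sequence in which each $z_k$ is $k$-good and
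\begin{equation}\label{eq:ind}
\|w-(z_j+\dots+z_{j+n-1})\|\le\rho_j\qquad\text{for all } j\ge1 .
\end{equation}
Suppose that \eqref{eq:ind} holds for $j$. Then $p:=w-(z_{j+1}+\dots+z_{j+n-1})$ lies in $B[z_j,\rho_j]$, so some $x\in C^j=C^{j+n}$ satisfies $\|p-x\|\le\rho_j/\theta_n$. Lemma \ref{lem:ball}(b) gives a $(j+n)$-good point $z_{j+n}$ within $\rho_{j+n}$ of $x$. Then
\[
\|p-z_{j+n}\|\le\rho_j(1/\theta_n+\lambda^n)=\rho_{j+1},
\]
which is \eqref{eq:ind} for $j+1$. As $\dist(z_k,C^k)\to0$ and $W$ is compact, we conclude that $w\in W$. This proves \eqref{eq:good}.

Good points exist by Lemma \ref{lem:ball}(b), so the choice $\rho_1=\min_iR_i$ gives the first assertion. For the second, take $\rho_1=n\theta_nh$, which is allowed because $\theta_n\le4$. For $k\le n$ we have $\rho_k/\theta_n\ge h$, so every point of $B[c_k,R_k-\rho_k]$ is $k$-good. By \eqref{eq:good}, $W$ contains the ball with centre $\sum_kc_k$ and radius $\sum_kR_k-(\rho_2+\dots+\rho_n)$. Finally,
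\[
\rho_2+\dots+\rho_n=\frac{nh}{1-\lambda}\le n^2h,
\]
since $(1-\frac1n)^{n-1}\ge\frac1n=\lambda^{n-1}$ by Bernoulli's inequality.
\end{proof}

\section{Examples: optimality of the thresholds}

In this section we prove Theorem \ref{thm:sharp}, using the norm $\|\cdot\|_\infty$ throughout. Replacing each $\tau_i$ by $\max\{\tau_i,1\}$ preserves the hypotheses, so we assume $\tau_i\ge1$. We put $\tau^*=\max_i\tau_i$.

The plan is to start from a lattice with a different period in each coordinate. Around each point we grow cubes in the direction of the lattice, and we add only the points needed to make the set $s$-dense in the cube of radius $\tau s$. The process is then repeated from the new points. The following function records how far from the lattice one can get, in a coordinate of period $2L$, after using a set $\Sigma$ of scales $s$.

For $\tau\ge1$, a finite (possibly empty) set $\Sigma\subset(0,\infty)$ and $L\ge0$, define
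\[
\Phi_{\tau,\Sigma}(L):=\max_{s\in\Sigma\cup\{0\}}\Big(\min\{L,\tau s\}-\sum_{t\in\Sigma,\ t\le s}t\Big).
\]
This function is nonnegative and nondecreasing in $L$. It is homogeneous, in the sense that $\Phi_{\tau,a\Sigma}(aL)=a\Phi_{\tau,\Sigma}(L)$ for $a>0$. Moreover, if $s>0$ and $\Sigma'=\{s\}\cup\{t\in\Sigma:t>s\}$, then
\begin{equation}\label{eq:closure}
\Phi_{\tau,\Sigma'}(L)\ge\max\big\{\Phi_{\tau,\Sigma}(L),\ \min\{L,\tau s\}\big\}-s\qquad\text{for all }L\ge0.
\end{equation}
Indeed, a term of $\Phi_{\tau,\Sigma}$ indexed by $t>s$ drops by at most $s$ when $\Sigma$ is replaced by $\Sigma'$. The other terms of $\Phi_{\tau,\Sigma}$ are at most $\min\{L,\tau s\}$, while the term of $\Phi_{\tau,\Sigma'}$ indexed by $s$ equals $\min\{L,\tau s\}-s$.

\subsection{A class of self-similar sets}

We first reduce Theorem \ref{thm:sharp} to an inequality for the functions $\Phi$.

\begin{proposition}\label{prop:construct}
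Let $L_1,\dots,L_d$ be odd positive integers and let $\eta>0$. Suppose that for all finite sets $\Sigma_1,\dots,\Sigma_n\subset(0,\infty)$ there is $j$ with
\begin{equation}\label{eq:deficit}
\sum_{i=1}^n\Phi_{\tau_i,\Sigma_i}(L_j)<L_j-\eta .
\end{equation}
Then the conclusion of Theorem \ref{thm:sharp} holds in $\R^d$.
\end{proposition}

\begin{proof}
We may assume $\varepsilon\le1/(2\tau^*)$. Fix an integer $D\ge2\tau^*+1$. By homogeneity we may multiply $\eta$ and all the $L_j$ by a large odd integer, and so assume $\eta\ge n(D+1)$. Let $\Pi=L_1\cdots L_d$. By \eqref{eq:deficit}, $\Pi>\eta>D+1$. Choose an odd positive multiple $R$ of $\Pi$ so large that $P:=R+\Pi$ satisfies $3\Pi\le\varepsilon P$.

For $x\in\R^d$ put $u_j(x)=\dist(x_j,2L_j\Z)\in[0,L_j]$. Each $u_j$ is even, subadditive and $1$-Lipschitz. In Steps 1 and 2 we fix $i$ and write $\tau=\tau_i$. Define
\[
X=X^i:=\big\{x\in\Z^d\cap[-R,R]^d:\ \text{there is $\Sigma$ with } u_j(x)\le\Phi_{\tau,\Sigma}(L_j)\text{ for all }j\big\}.
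\]

\textbf{Step 1.} \emph{For every $x\in X$ there are cubes $\{x\}=Q_0\subset Q_1\subset\dots\subset Q_R=[-R,R]^d$ such that $Q_\rho$ has radius $\rho$ and $Q_\rho\subseteq N(X,\rho/\tau+1)$.}

Since $R$ is an odd multiple of $L_j$, the interval $[-R,R]$ is tiled by \emph{cells} $[\nu-L_j,\nu+L_j]$ with $\nu\in2L_j\Z$. Take one of them containing $x_j$. For $\rho\le L_j$, let the $j$-th side of $Q_\rho$ be the interval of radius $\rho$ whose centre is obtained by moving $x_j$ towards $\nu$ by the distance $\min\{\rho,u_j(x)\}$. These intervals increase with $\rho$, and for $\rho=L_j$ we get the whole cell. For $L_j<\rho\le R$, continue with any increasing subintervals of $[-R,R]$ of radius $\rho$. In both cases,
\begin{equation}\label{eq:side}
u_j(z)\le\max\big\{u_j(x),\min\{L_j,\rho\}\big\}\qquad\text{for }z\in Q_\rho .
\end{equation}

Let $\rho\ge1$, $z\in Q_\rho$ and $s=\rho/\tau$. Move each coordinate $z_j$ towards the centre of its cell by the distance $\min\{s,u_j(z)\}$, and then round it to an integer in the direction of that centre. This gives $z'\in\Z^d\cap[-R,R]^d$ with $\|z-z'\|_\infty\le s+1$ and $u_j(z')\le\max\{0,u_j(z)-s\}$. If $\Sigma$ witnesses that $x\in X$, then \eqref{eq:side} and \eqref{eq:closure} give $u_j(z')\le\Phi_{\tau,\Sigma'}(L_j)$ for all $j$. So $z'\in X$, which completes Step 1.

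\textbf{Step 2.} \emph{The set $C^i$ and its thickness.}

Let $S=[-P,P]^d$ and $Y=\Z^d\cap N(X,D)$. Let $C=C^i$ be the attractor of the maps
\[
f_y(z)=y+\frac{z}{2P},\qquad y\in Y .
\]
The cubes $f_y(S)=B[y,\frac12]$ tile the set $U:=N(X,D+\frac12)$, which lies in the interior of $S$. Hence $C\subseteq U$, and the sets $f_y(C)$ are pairwise disjoint. So $C$ is a Cantor set, and $C=-C$ because $X=-X$. Note also that $U\subseteq N(C,1)$.

Choose one chain as in Step 1 for each $x\in X$, and let $\mathcal Q$ be the finite family of all cubes in these chains. Write $\widehat Q=N(Q,D+\frac12)$. We define a system of cubes as follows.
\begin{itemize}
\item The root is $S$. Its only child is $\widehat Q$, where $Q=[-R,R]^d$.
\item If $Q\in\mathcal Q$ has radius $\rho\ge1$, the children of $\widehat Q$ are the cubes $\widehat{Q'}$, where $Q'\in\mathcal Q$ has radius $\rho-1$ and $Q'\subset Q$.
\item If $Q=\{x\}$, the children of $\widehat Q=B[x,D+\frac12]$ are the cubes $f_y(S)$ that tile it.
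\item Below each $f_y(S)$ we place the image under $f_y$ of the whole system.
\end{itemize}
The cubes of level $m(R+2)$ are exactly the cubes $f_{y_1}\circ\dots\circ f_{y_m}(S)$, so this system generates $C$. Since $f_y(C)\subseteq C$, it suffices to check the thickness bound for the first three kinds of cube.

The set $X$ contains every point of $\prod_j2L_j\Z$ in $[-R,R]^d$. Therefore
\[
h(S)\le\Pi+\max_jL_j+1\le3\Pi\le\varepsilon P,
\]
while the child of $S$ has radius at least $R\ge P/2\ge\tau\varepsilon P$.

If $Q$ has radius $\rho\ge1$, Step 1 gives $\widehat Q\subseteq N(U,\rho/\tau+1)$, so $h(\widehat Q)\le\rho/\tau+2$. The children have radius $\rho+D-\frac12\ge\tau(\rho/\tau+2)$.

If $Q=\{x\}$, then $h(\widehat Q)\le h(S)/(2P)\le\varepsilon/2$, and the children have radius $\frac12\ge\tau\varepsilon/2$. Thus the thickness is at least $\tau$.

\textbf{Step 3.} \emph{The sum $W=C^1+\dots+C^n$ has empty interior.}

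Every $w\in W$ is within $n(D+\frac12)\le\eta$ of a sum $x^1+\dots+x^n$ with $x^i\in X^i$. Let $\Sigma_i$ be a witness for $x^i$, and let $j$ be given by \eqref{eq:deficit}. Then
\[
u_j(w)\le\eta+\sum_i\Phi_{\tau_i,\Sigma_i}(L_j)<L_j .
\]
On the other hand $P$ is a multiple of every $L_j$, so $u_j=L_j$ for all $j$ on the set $\Gamma:=(L_1,\dots,L_d)+2P\Z^d$. Hence $W+2P\Z^d$ is disjoint from $\Gamma$.

By self-similarity, $2P\,C^i\subseteq C^i+2P\Z^d$. Summing over $i$ and iterating, we get $(2P)^kW\subseteq W+2P\Z^d$ for all $k\ge0$. So $W$ misses the dense set $\bigcup_k(2P)^{-k}\Gamma$. Scaling all the sets by $1/P$ finishes the construction. When $n=2$, the set of $t$ for which $C^1$ meets $C^2+t$ is $C^1-C^2=C^1+C^2$, which is compact and has empty interior.
\end{proof}

\subsection{The inequality below the threshold}

The last part of the next proof is a finite version of the classical oscillation argument for delay difference equations, where the constant $\theta_n^{n-1}=n^n/(n-1)^{n-1}$ is well known; see \cite{EZ}.

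\begin{proposition}\label{prop:ineq}
Suppose that either {\rm(a)} $n=2$ and $\tau_1^{-1/2}+\tau_2^{-1/2}>1$, or {\rm(b)} $\tau_1=\dots=\tau_n<\theta_n$. Then there is $T=T(\tau_1,\dots,\tau_n)$ such that no finite sets $\Sigma_1,\dots,\Sigma_n$ satisfy
\begin{equation}\label{eq:cover}
\sum_{i=1}^n\Phi_{\tau_i,\Sigma_i}(L)\ge L-1\qquad\text{for all }L\in[0,T].
\end{equation}
\end{proposition}

\begin{proof}
We assume \eqref{eq:cover} with $T>1$, and bound $T$ in terms of $\tau_1,\dots,\tau_n$. Write $\Sigma_i=\{s^i_1<\dots<s^i_{K_i}\}$, and put
\[
s^i_0=0,\qquad s^i_{K_i+1}=\infty,\qquad \sigma^i_k=s^i_0+\dots+s^i_k .
\]
Thus $\Phi_{\tau_i,\Sigma_i}(L)$ is the maximum over $0\le k\le K_i$ of $\min\{L-\sigma^i_k,\ \tau_is^i_k-\sigma^i_k\}$.

If $\tau_is^i_k-\sigma^i_k\le\tau_is^i_{k-1}-\sigma^i_{k-1}$, then the $k$-th term never exceeds the previous one, and deleting $s^i_k$ from $\Sigma_i$ does not decrease any other term. So we may assume that $\tau_is^i_k-\sigma^i_k$ is increasing in $k\in\{0,\dots,K_i\}$.

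For $\mathbf k=(k_1,\dots,k_n)$ with $0\le k_i\le K_i$, let $M(\mathbf k)=\sum_i\sigma^i_{k_i}$.

\smallskip
\textbf{Claim.} \emph{If $\tau^*M(\mathbf k)<T-1$, then there is $i$ with $k_i<K_i$ and}
\begin{equation}\label{eq:step}
M(\mathbf k)+s^i_{k_i+1}-1\le\sum_{m\ne i}\tau_ms^m_{k_m}.
\end{equation}

Let $L^*=\min_i(s^i_{k_i+1}+\tau_is^i_{k_i})\in(0,\infty]$ and $L=\min\{L^*,T\}$. For each $i$, every term of $\Phi_{\tau_i,\Sigma_i}(L)$ is at most $\tau_is^i_{k_i}-\sigma^i_{k_i}$. For $k\le k_i$ this is the monotonicity just arranged. For $k>k_i$ it holds because the term is at most $L-\sigma^i_{k_i}-s^i_{k_i+1}$. Now \eqref{eq:cover} gives
\[
L-1\le\sum_m\tau_ms^m_{k_m}-M(\mathbf k)\le\tau^*M(\mathbf k)<T-1 .
\]
Hence $L=L^*<\infty$. For an index $i$ attaining $L^*$, the first inequality above is \eqref{eq:step}. This proves the Claim.

\smallskip
In each of the two cases we will construct numbers $0=M_0<M_1<\dots<M_J$ with
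\begin{equation}\label{eq:growth}
M_{j+1}\le1+\tau^*M_j\quad(0\le j<J),\qquad \tau^*M_J\ge T-1 .
\end{equation}
If $M_J<2$, then $T$ is bounded. Otherwise let $j_0$ be the first index with $M_{j_0}\ge2$. By \eqref{eq:growth}, it is enough to bound $J-j_0$. We write $\mu_j=M_j-1$, so that $\mu_j\ge1$ for $j\ge j_0$.

\smallskip
\textbf{Case (a).} Start from $\mathbf k=(0,0)$. As long as $\tau^*M(\mathbf k)<T-1$, increase by one a coordinate $k_i$ supplied by the Claim. This adds $s^i_{k_i+1}$ to $M(\mathbf k)$, and the process stops because the $\Sigma_i$ are finite. Group the steps into maximal runs in which the same coordinate is increased. Let $i(j)$ be the coordinate used in the $j$-th run, and let $M_j$ be the value of $M$ at the end of that run. The indices $i(j)$ alternate.

In the first run the right side of \eqref{eq:step} is $0$, so $M_1\le1$. In run $j+1$ it equals $\tau_{i(j)}$ times the last number added in run $j$. Therefore
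\[
\mu_{j+1}\le\tau_{i(j)}(M_j-M_{j-1})=\tau_{i(j)}(\mu_j-\mu_{j-1})\qquad(1\le j<J),
\]
and \eqref{eq:growth} holds. For $j_0<j\le J$ put $V_j=\mu_{j-1}/\mu_j\in(0,1)$. By the AM--GM inequality, for $j_0<j<J$,
\[
V_{j+1}\ge\frac1{\tau_{i(j)}(1-V_j)}\ge\frac2{\sqrt{\tau_{i(j)}}}-(1-V_j).
\]
So any two consecutive steps increase $V_j$ by at least $2(\tau_1^{-1/2}+\tau_2^{-1/2}-1)>0$. This bounds $J-j_0$.

\smallskip
\textbf{Case (b).} Write $\tau=\tau^*$. List the elements of all the $\Sigma_i$, with multiplicity, as $y_1\le y_2\le\cdots$. Put $M_j=y_1+\dots+y_j$, and $M_j=0$ for $j\le0$. The first $j$ entries form an initial segment of each $\Sigma_i$, so they determine a vector $\mathbf k$ with $M(\mathbf k)=M_j$.

If $\tau M_j<T-1$, the Claim shows that $y_{j+1}$ exists, and $y_{j+1}\le s^i_{k_i+1}$. The right side of \eqref{eq:step} is $\tau$ times a sum of at most $n-1$ of the entries $y_1,\dots,y_j$. Letting $J$ be the first index with $\tau M_J\ge T-1$, we obtain
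\[
\mu_{j+1}\le\tau(M_j-M_{j-n+1})=\tau(\mu_j-\mu_{j-n+1})\qquad(0\le j<J),
\]
and again \eqref{eq:growth} holds. For $j_0+n-1\le j<J$, the AM--GM inequality with weights $\frac{n-1}n$ and $\frac1n$ gives
\[
\mu_j^n\ge\Big(\frac{\mu_{j+1}}\tau+\mu_{j-n+1}\Big)^n
\ge\Big(\frac{n\mu_{j+1}}{(n-1)\tau}\Big)^{n-1}n\mu_{j-n+1}
=\Big(\frac{\theta_n}\tau\Big)^{n-1}\mu_{j+1}^{n-1}\mu_{j-n+1}.
\]
In terms of
\[
V_j:=\frac{\mu_{j-1}\mu_{j-2}\cdots\mu_{j-n+1}}{\mu_j^{n-1}}\qquad(j_0+n-1\le j\le J),
\]
this says that $V_{j+1}\ge(\theta_n/\tau)^{n-1}V_j$. But $\mu_j<\mu_{j+1}\le\tau(\mu_j+1)\le2\tau\mu_j$ for $j_0\le j<J$, so $(2\tau)^{-n^2}\le V_j\le1$. Since $\theta_n/\tau>1$, this bounds $J-j_0$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
In cases (a) and (b), let $T$ be given by Proposition \ref{prop:ineq} and let $d\ge3T/2$. Take $L_j=2j-1$ and $\eta=1$. Suppose that for some $\Sigma_1,\dots,\Sigma_n$ the inequality \eqref{eq:deficit} fails for every $j$. As the functions $\Phi$ are nonnegative and nondecreasing, $\sum_i\Phi_{\tau_i,\Sigma_i}(L)\ge L-3$ for all $L\in[0,2d]$. By homogeneity the sets $\frac13\Sigma_i$ then satisfy \eqref{eq:cover}, which is impossible. So Proposition \ref{prop:construct} applies.

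In case (c), by increasing $\tau=\tau_1=\tau_2$ we may assume that $2\le\tau<(3+\sqrt5)/2$ and that $\tau=b/a$ with $a,b$ odd positive integers. We claim that every $\Phi=\Phi_{\tau,\Sigma}$ satisfies
\begin{equation}\label{eq:plane}
\frac{\Phi(1)}{\tau-1}+\Phi(\tau)\le\tau-1 .
\end{equation}
Let the maxima defining $\Phi(1)$ and $\Phi(\tau)$ be attained at $s$ and $t$ respectively. If $s<t$, then $\Phi(1)\le(\tau-1)s$ and $\Phi(\tau)\le\min\{\tau,\tau t\}-t-s\le\tau-1-s$. If $s\ge t$, then $0\le\Phi(1)\le1-s$ and $\Phi(\tau)\le(\tau-1)s$. Since $\tau\ge2$, \eqref{eq:plane} follows in both cases.

The upper bound on $\tau$ means that $2(\tau-1)<\frac1{\tau-1}+\tau$. Adding \eqref{eq:plane} for $\Sigma_1$ and $\Sigma_2$, we find $\eta_0>0$, depending only on $\tau$, such that $\Phi_{\tau,\Sigma_1}(L)+\Phi_{\tau,\Sigma_2}(L)<L-\eta_0$ for $L=1$ or for $L=\tau$. By homogeneity, Proposition \ref{prop:construct} applies with $L_1=a$, $L_2=\dots=L_d=b$ and $\eta=a\eta_0$.
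\end{proof}

\section{Applications}

\subsection{Directional distance sets}

It is shown in \cite{Y} that a thick, uniformly dense set realizes a whole interval of distances in every direction. The denseness assumption is not needed.

\begin{corollary}
Let $C$ be generated by an $r$-contracting system of thickness at least $(1+\sqrt r)^2$, whose root has radius $R$. For instance, any system of thickness at least $4$ will do. Then $C-C$ contains the ball $B[0,2R-(2+r^{-1/2})h_\emptyset]$, whose radius is at least $\frac54R$.
\end{corollary}

\begin{proof}
Let the root be $B[0,R]$, and put $h=h_\emptyset$ and $\gamma=\sqrt r/(1+\sqrt r)\le\frac12$. By \eqref{eq:hole}, $h\le\gamma^2R$. So $h\le(1-\gamma)R$ and
\[
(2+r^{-1/2})h=h+h/\gamma\le\tfrac34R .
\]
If $\|t\|\le2R-h-h/\gamma$, there is $z\in B[0,R]$ with $\|z-t\|\le R-h-h/\gamma$. Any $x\in C$ within $h$ of $z$ satisfies $B[x,h/\gamma]\subseteq B[t,R]$. Hence Theorem \ref{thm:gap} applies to $C$ and $C+t$.
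\end{proof}

\subsection{Intersections of several sets}

The results on multiple intersections in \cite{Y} assume that the balls of each level are disjoint and of equal size, and their constants depend on $d$ and on the number of children. Lemma \ref{lem:ball} gives a criterion free of these restrictions, although its threshold grows exponentially with the number of sets and we do not claim that it is sharp. The sets take turns, as in Schmidt's game \cite{Schmidt}.

\begin{proposition}
Let $n\ge2$ and $\tau=n\big(\frac{2n}{n-1}\big)^{n-1}$. Let $C^1,\dots,C^n$ have thickness at least $\tau$, and suppose that some ball $B_0$ of radius $\rho>0$ lies in all the roots and satisfies $\rho\ge\tau\max_ih^i_\emptyset$. Then $C^1\cap\dots\cap C^n\ne\emptyset$. In particular, three sets of thickness at least $27$ with the same root have a common point.
\end{proposition}

\begin{proof}
Put $\lambda=\frac{n-1}{2n}$, so that $1/\tau=\lambda^{n-1}/n$ and $\frac1n+2\lambda=1$. Read superscripts modulo $n$. We construct nested balls $B_j$ of radius $\rho\lambda^j$ with $B_j\subseteq N(C^j,\rho\lambda^j/\tau)$. Their common point then lies in every $C^i$.

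Given $B_0,\dots,B_j$, let $k=\max\{0,j+1-n\}$. Then $B_j\subseteq B_k\subseteq N(C^{j+1},\rho\lambda^k/\tau)$, and $\rho\lambda^k/\tau\le\rho\lambda^j/n$. So some $x\in C^{j+1}$ is within $\rho\lambda^j/n$ of the centre of $B_j$. Let $B_{j+1}\ni x$ be the ball of radius $\rho\lambda^{j+1}$ given by Lemma \ref{lem:ball}(b). It lies in $B_j$ because $\frac1n+2\lambda=1$.
\end{proof}

\end{document}
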